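# Néel Order in the Underscreened Kondo Lattice at Every Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fazekas and Kee found, in a mean-field treatment of a spin-only necklace model, that underscreened moments order antiferromagnetically however strong the Kondo coupling is. We prove such a statement for the Kondo lattice itself, with itinerant electrons, full spin-rotational invariance, and no direct exchange. At half filling, on the hypercubic lattice with flux $\pi$ per plaquette in $d\ge2$ dimensions, the ground state staggered moment is at least $S-C\ln S$ for every $J\ne0$, where $C$ depends only on $d$. Above a fixed value of $S$, the ground state is therefore magnetic at all couplings. For $d\ge3$ the order survives up to temperatures of order $t^2J^2S^2/(t+|J|S)^3$, and the moment fades on this same scale. As a by-product, we prove order at all couplings for the square-lattice necklace with sufficiently large $S$.

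## 1. Introduction

In a Kondo lattice, the conduction electrons both screen the localized spins and mediate the interaction which orders them. For $S=1/2$, screening wins at large coupling, as Doniach [1] proposed and as simulations on the square lattice confirm [2]. For $S>1/2$, a single band cannot screen completely, and Gan, Coleman, and Andrei [3] suggested this case as a route to heavy fermion magnetism.

Fazekas and Kee [4] expected the half-filled underscreened lattice to be antiferromagnetic. They replaced the electrons by an $x$–$y$ model of pseudospins, and found in mean-field approximation an ordered moment between $S-1/2$ and $S$ at every coupling. This leaves out the charge degrees of freedom, the spin-rotational invariance, and the fluctuations. Our aim is to restore all three.

Reflection positivity in spin space fixes the total spin and the signs of the correlations of the half-filled Kondo lattice [5,6], but does not give long-range order on a lattice with equal sublattices. For classical localized spins, the ground states are known to be Néel configurations [7]. For quantum spins, the standard route to order is an infrared bound [8–10], derived from an intersite exchange term in the hamiltonian. Goto and Koma [11] followed it for fermions with an explicit antiferromagnetic interaction. The Kondo lattice has no such term, and we must extract the bound from the hopping alone.

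For this we use the spatial reflection positivity of fermions found by Lieb [12,13], in Majorana form [14]. Infrared bounds for fermion bilinears were obtained in strongly coupled lattice gauge theory by Salmhofer and Seiler [15]. A recent preprint [16] treats Néel order in the Hubbard model at strong coupling; we make no use of it. We know of no earlier proof of order in a quantum Kondo lattice over the whole range of couplings.

We consider the torus $\{-L/2,\dots,L/2-1\}^d$, with even $L\ge4$ and $N=L^d$ sites, and the hamiltonian

$$H=H_0+\sum_xh_x,\qquad H_0=\sum_{x,y,\sigma}K_{xy}c^\dagger_{x\sigma}c_{y\sigma},\qquad h_x=J\,\mathbf S_x\cdot\mathbf s_x. \tag{1}$$

Here $\mathbf S_x$ is a spin $S\ge1$, and $\mathbf s_x$ is the spin of the electrons at $x$. The nonzero hopping amplitudes are

$$K_{x,x+e_j}=-K_{x+e_j,x}=it(-1)^{x_1+\dots+x_{j-1}},\qquad t>0, \tag{2}$$

with an extra minus sign on bonds crossing the boundary. This is gauge equivalent to real nearest-neighbour hopping with flux $\pi$ per plaquette.

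Brackets denote the Gibbs state at temperature $T=1/\beta$ and zero chemical potential, which is half filled. By $T=0$ we mean the limit $\beta\to\infty$ at fixed $L$. For any field $A_x$, put $\bar A=N^{-1}\sum_x(-1)^xA_x$, where $(-1)^x=(-1)^{x_1+\dots+x_d}$. Define

$$M^2=\langle\bar{\mathbf S}^2\rangle,\qquad m=|J|S,\qquad\rho=\frac{t^2m^2}{(t+m)^3}.$$

**Theorem.** *For each $d\ge2$ there is a constant $C$ such that the following holds for all $S\ge1$, $t>0$, $J\ne0$, and $L$.*

*(i) Let $T=0$, or let $d\ge3$ and $T\ge0$. If $\eta=1/S+\sqrt{T/\rho}$ is at most $1/2$, then*

$$M^2\ \ge\ S^2\Big(1-C\eta\ln\frac1\eta\Big)-\frac{S+1}N. \tag{3}$$

*(ii) If $T\ge\rho$, then $M^2\le CS^2\big(\sqrt{\rho/T}+1/N\big)$.*

In particular, the ground state has $\liminf_{L\to\infty}M\ge S-C\ln S$, uniformly in $J\neq0$.

## 2. Néel Type Antiferromagnetism in the Lattice Model

We shall show that nearly all of the Kondo energy resides in the staggered Fourier mode, and then compare with the Néel state.

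Below, $C$ denotes constants depending only on $d$. We put $D=t+m$ and $\mu=m/D$, so that $\rho=t^2\mu^2/D$. Note that $\rho\le m\mu$ and $\rho\le D/16$. We call the coupling *weak* if $m\le t$, and *strong* otherwise. Within a factor 8, $\rho$ equals $m^2/t$ in the first case and $t^2/m$ in the second.

Translations and permutations of the axes preserve the sign of the product of the $K_{xy}$ around every plaquette, and around every straight loop of the torus. They therefore change $K$ only by a gauge transformation $c_x\to\pm c_x$, and leave invariant all correlations of gauge-invariant observables.

The $d$ directional parts of $K$ anticommute. Hence $K^2$ has the eigenvalues $\epsilon_k^2=4t^2\sum_j\sin^2k_j$, where the $k_j$ are odd multiples of $\pi/L$. For $d\ge2$, this gives $\mathrm{Tr}|K|^{-1}\le CN/t$. Since $(-1)^x$ anticommutes with $K$, the ground state energy of $H_0+\mathbf b\cdot\sum_x(-1)^x\mathbf s_x$ is $Ne(|\mathbf b|)$, where

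$$e(b)=-\frac1N\sum_k\sqrt{\epsilon_k^2+b^2/4}. \tag{4}$$

We use the Gibbs variational principle in the form

$$\langle H\rangle\le\omega(H)+T\big[N\ln(8S+4)-\text{entropy}(\omega)\big], \tag{5}$$

valid for any trial state $\omega$.

### Energy estimates

Let $V$ be a Hermitian $N\times N$ matrix, which may depend on the commuting operators $S_x^3$. Write $\|V\|$ for its largest norm, and $\Sigma[V]=c^\dagger(V\otimes\sigma^3)c$.

*Weak coupling.* Fix the values of the $S^3_x$. For real $z$, the matrix $A=K\otimes1+zV\otimes\sigma^3$ is traceless, so the lowest eigenvalue of $c^\dagger Ac$ is $-\frac12\mathrm{Tr}|A|$. Positivity of $(|A|-|K|)|K|^{-1}(|A|-|K|)$ gives

$$2\,\mathrm{Tr}|A|\le\mathrm{Tr}|K|+\mathrm{Tr}\,A^2|K|^{-1},$$

where the traces include spin. The term linear in $z$ vanishes. Therefore

$$H_0+z\Sigma[V]\ge Ne(0)-Cz^2\|V\|^2N/t.$$

Optimizing in $z$, and writing $\Delta=\langle H_0\rangle-Ne(0)$, we get

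$$|\langle\Sigma[V]\rangle|\le C\|V\|\sqrt{N\Delta/t}. \tag{6}$$

By rotational invariance, (6) with $V=\mathrm{diag}(S_x^3)$ yields $|\langle H-H_0\rangle|\le Cm\sqrt{N\Delta/t}$. The Fermi sea with completely mixed localized spins gives, in (5), $\langle H\rangle\le Ne(0)+NT\ln4$. Together these imply $\Delta\le CN(m^2/t+T)$.

*Strong coupling.* Let $\Pi_x$ project on empty or doubly occupied $x$. The lowest eigenvalue $h_{\min}$ of $h_x$ is at most $-m/2$, so $h_x\ge h_{\min}+m\Pi_x/2$. The hopping term $k_{xy}$ of a bond has norm $2t$ and changes the occupation of $x$ by one. Hence $|\langle k_{xy}\rangle|\le4t\langle\Pi_x\rangle^{1/2}$.

The uniform mixture of the ground states of $\sum h_x$ has entropy at least $N\ln2S$. Inserting it in (5), we find

$$\tfrac m2\langle\Pi_x\rangle\le4dt\langle\Pi_x\rangle^{1/2}+T\ln6,$$

so that $\langle\Pi_x\rangle\le C(t^2/m^2+T/m)$.

We have shown that, at any temperature,

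$$|\langle h_x\rangle|\le C(\rho+\sqrt{\rho T})\ \ \text{(weak)},\qquad|\langle k_{xy}\rangle|\le C(\rho+\sqrt{\rho T})\ \ \text{(strong)}. \tag{7}$$

Until the end of the proof of (i), we assume $T\le\rho/4$. Then

$$|\langle\Sigma[V]\rangle|\le CN\mu\|V\|. \tag{8}$$

At weak coupling this follows from (6). At strong coupling it is trivial, because $\mu>1/2$.

We also need a slowly varying spin. We take $B_x=S_x^3$ at weak coupling, and $B_x=S_x^3+s_x^3$ at strong coupling. Fourier modes will always include the staggering: $B_k=N^{-1/2}\sum_xe^{ikx}(-1)^xB_x$.

The first choice commutes with $H_0$, and has $\langle[B_k^\dagger,[H,B_k]]\rangle=-\frac23\langle h_x\rangle$. The second commutes with the Kondo terms, and its double commutator is $N^{-1}$ times a sum of the $k_{xy}$ with coefficients of modulus at most one. In both cases (7) gives

$$\langle[B_k^\dagger,[H,B_k]]\rangle\le C\rho. \tag{9}$$

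### A time-split spin density

Introduce Majorana operators by $c_\uparrow=(\gamma^1+i\gamma^2)/2$ and $c_\downarrow=(\gamma^3+i\gamma^4)/2$, and let $A(\tau)=e^{\tau H}Ae^{-\tau H}$.

In the expansion of $\mathrm{ad}_H^n\gamma_x^\alpha$, the $j$-th commutator acts on terms supported on at most $j$ sites. It multiplies their total norm by at most $j(8dt+2m)$. Thus $\mathrm{ad}_H^n\gamma^\alpha_x$ is supported within distance $n$ of $x$, and

$$\|\mathrm{ad}_H^n\gamma\|\le n!\,(8dD)^n,\qquad\|\mathrm{ad}_H^n\gamma-\mathrm{ad}_{H_0}^n\gamma\|\le n\mu\,n!\,(8dD)^n. \tag{10}$$

Set $u=1/(32dD)$, so that $\beta>4u$. Operators at $x$ and $y$ anticommute until their supports meet, so (10) implies

$$\sum_y\|\{\gamma_x^\alpha(\tau),\gamma_y^{\alpha'}(\tau')\}\|\le C\qquad\text{for }|\tau|,|\tau'|\le3u/2. \tag{11}$$

Fix an integer $p\ge1$. Let $w(z)=\sum_{n=0}^p(-1)^n(2n+1)L_n(2z-1)$, with $L_n$ the Legendre polynomials. By their orthogonality, integration against $w$ on $[0,1]$ evaluates polynomials of degree at most $p$ at $z=0$. Moreover, $\int_0^1w^2=(p+1)^2$. We define the Hermitian operators

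$$P_x(v)=\frac14\sum_{\sigma=\pm1}\sigma\big[c^\dagger_{x\sigma}(\tfrac v2)c_{x\sigma}(-\tfrac v2)-c_{x\sigma}(\tfrac v2)c^\dagger_{x\sigma}(-\tfrac v2)\big],\qquad O_x=\frac1u\int_0^uw(v/u)P_x(v)\,dv.$$

We have $P_x(0)=s_x^3$, and the Taylor terms of orders $1,\dots,p$ drop out of $O_x$. At $J=0$,

$$P_x(v)=\Sigma\Big[\tfrac14\sum_\pm e^{\pm vK/2}|x\rangle\langle x|e^{\pm vK/2}\Big].$$

By (10), the $n$-th Taylor term of $P_x(v)$ differs from its $J=0$ value by at most $Cn^2\mu8^{-n}$ for $v\le u$. Summing over $n>p$, and using $\int|w|\le p+1$ and $u\|K\|\le1/16$, we obtain $\|O_x\|\le Cp$ and

$$O_x-s_x^3=\Sigma[q_x]+R_x,\qquad\|R_x\|\le Cp2^{-p}\mu,\qquad\Big\|\sum_x\phi_xq_x\Big\|\le Cp2^{-p}\max_x|\phi_x|. \tag{12}$$

Here the $q_x$ are Hermitian numerical matrices, and $\phi$ is any real function.

### The infrared bound

With $E(k)=\sum_j(1-\cos k_j)$, we claim that for $k\ne0$

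$$\chi(k):=\int_0^\beta\langle O_k^\dagger(\tau)O_k\rangle\,d\tau\le\frac{Cp^2D}{t^2E(k)}=\frac{Cp^2\mu^2}{\rho E(k)}. \tag{13}$$

Let $\mathcal T$ be fermionic time ordering, with the usual antiperiodic continuation. Let $f(v)=w(|v|/u)/2u$ for $|v|\le u$ and $f(v)=0$ for $u<|v|\le\beta/2$, also continued antiperiodically. Under $\mathcal T$ we use the symbols

$$X_x=(-1)^x\frac i4\int_0^\beta\!\!\int_0^\beta f(\tau-\tau')\big[\gamma^1_x(\tau)\gamma_x^2(\tau')-\gamma^3_x(\tau)\gamma_x^4(\tau')\big]\,d\tau\,d\tau'.$$

Time ordering the part of $X_x$ with a fixed central time gives $(-1)^xO_x$ at that time.

For a real function $\lambda$ on oriented bonds, put $U_\lambda=\sum\lambda_{xy}(X_y-X_x)$. We first prove that

$$G(\lambda):=\frac1\beta\mathrm{Re}\langle\mathcal TU_\lambda^2\rangle-g\sum\lambda_{xy}^2\le0,\qquad g=\frac{(p+1)^2}{4ut^2}. \tag{14}$$

Consider the reflection $r:x_1\mapsto-1-x_1$, and call the half $x_1<0$ left. Let $\theta$ be the antilinear multiplicative map from left to right operators with $\theta\gamma_x^\alpha=\gamma^\alpha_{rx}$ and $\theta\mathbf S_x=-\mathbf S_{rx}$. Then $\theta\mathbf s_x=-\mathbf s_{rx}$, so that $\theta h_x=h_{rx}$ and $\theta X_x=X_{rx}$.

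The hopping term of a bond is $\frac12K_{xy}\sum_\alpha\gamma_x^\alpha\gamma_y^\alpha$. With the signs (2), we find

$$H=H_-+\theta H_-+\frac{it}2\sum_{x,\alpha}\gamma_x^\alpha\,\theta\gamma_x^\alpha. \tag{15}$$

Here $H_-$ is the left hamiltonian, and $x$ runs over the left ends of the cut bonds. This is the step which requires the flux.

Write $\zeta=(x,\alpha,\tau)$ for such an end, a flavour, and a time, and let $\mathrm{tr}$ be the normalized trace. For an even polynomial $Y$ in time-labelled left Majorana operators, put

$$F_n^Y(\zeta_1,\dots,\zeta_n)=\mathrm{tr}\big[e^{-\beta H_-}\,\mathcal T\,Y\gamma(\zeta_1)\cdots\gamma(\zeta_n)\big],$$

with evolution by $H_-$. This function is antisymmetric, is bounded uniformly in $n$, and vanishes for odd $n$.

Now expand in the last term of (15), and move all left operators to the left. For even $n$, the reordering sign $(-1)^{n(n-1)/2}$ cancels the factor $(-i)^n$. Since $\mathrm{tr}(A\,\theta A')=\mathrm{tr}A\ \overline{\mathrm{tr}A'}$ for left operators, we obtain

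$$\langle\mathcal TY\,\theta Y'\rangle=(\Psi_{Y'},\Psi_Y),\qquad\Psi_Y=(\mathrm{tr}\,e^{-\beta H})^{-1/2}\bigoplus_n\frac{(t/2)^{n/2}}{\sqrt{n!}}F^Y_n. \tag{16}$$

The $\Psi_Y$ are vectors in an auxiliary fermionic Fock space over $L^2(d\zeta)$. They lie in the domain of every power of the number operator, and $\Psi:=\Psi_1$ has norm one.

Split $U_\lambda=Y+\theta Y'+X-\theta X$, where $Y$ comes from the left bonds, $\theta Y'$ from the right bonds, and $X-\theta X$ from the cut bonds. Then $X=\iint\kappa(\zeta,\zeta')\gamma(\zeta)\gamma(\zeta')$, with an antisymmetric kernel satisfying

$$\|\kappa\|_2^2=\frac\beta{16}\,\frac{(p+1)^2}{2u}\sum_{\rm cut}\lambda_{xy}^2.$$

By the definition of $F_n^Y$, multiplication by $X$ acts as a pair annihilation operator in the auxiliary space:

$$\Psi_{XY}=A\Psi_Y,\qquad A=\frac2t\iint\kappa(\zeta,\zeta')\,a(\zeta')a(\zeta).$$

By the anticommutation relations, $[A,A^\dagger]$ equals its vacuum value minus a nonnegative one-body operator. Hence

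$$[A,A^\dagger]\le\frac8{t^2}\|\kappa\|_2^2=\beta g\sum_{\rm cut}\lambda_{xy}^2. \tag{17}$$

Put $\Xi=(A^\dagger-A)\Psi$. From (16),

$$\langle\mathcal TY(X-\theta X)\rangle=(\Xi,\Psi_Y),\qquad\langle\mathcal T\,\theta Y'(X-\theta X)\rangle=-(\Psi_{Y'},\Xi),$$

$$\langle\mathcal T(X-\theta X)^2\rangle=(\Psi,[A,A^\dagger]\Psi)-\|\Xi\|^2.$$

Collecting terms gives the identity

$$\mathrm{Re}\langle\mathcal TU_\lambda^2\rangle=\tfrac12\langle\mathcal T(Y+\theta Y)^2\rangle+\tfrac12\langle\mathcal T(Y'+\theta Y')^2\rangle-\|\Psi_Y-\Psi_{Y'}-\Xi\|^2+(\Psi,[A,A^\dagger]\Psi).$$

With (17), it shows that

$$G(\lambda)\le\tfrac12G(\lambda^-)+\tfrac12G(\lambda^+),$$

where $\lambda^\mp$ vanishes on the cut and is the mirror extension of the left or right part of $\lambda$. By the lattice symmetries, this holds for a cut through any bond.

We finish by the maximization argument of [9]. Consider the finite set of bond functions whose values are $0$ or $\pm$ values of the given $\lambda$. Among the maximizers of $G$ in this set, choose one with the fewest nonzero values. If it were nonzero on some bond, a cut through that bond would produce two maximizers, at least one of them with fewer nonzero values. So the maximum is $G(0)=0$, which proves (14).

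Let $\Gamma(y)=\beta^{-1}\langle\mathcal TX_0X_y\rangle$. Taking for $\lambda$ the gradients of $\cos kx$ and $\sin kx$, and adding, gives

$$\mathrm{Re}\sum_y\Gamma(y)\cos ky\le\frac g{2E(k)}.$$

It remains to compare $\Gamma(y)$ with $(-1)^y\int_0^\beta\langle O_0(\tau)O_y\rangle d\tau$. By time translation invariance, we may fix the central time of the second pair at zero. The integrands then agree unless the central time of the first pair is within $u$ of zero, modulo $\beta$.

In that range, all four times can be taken in $[-3u/2,3u/2]$. The two integrands differ only by interchanges of an operator at $0$ with an operator at $y$, and each interchange produces one anticommutator. By (11), the sum over $y$ of the absolute differences is at most $Cp^2u$. Since $u\le CD/t^2$ and $E(k)\le2d$, (13) follows.

### The Kondo energy lies in the staggered mode

Write $A\circ A'=\frac12(AA'+A'A)$, and define

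$$\mathcal D(A,A')=\frac1N\sum_x\langle A_x\circ A'_x\rangle-\langle\bar A\circ\bar A'\rangle=\frac1N\sum_{k\ne0}\langle A_k^\dagger\circ A'_k\rangle.$$

We need a mixed form of the inequality used in [9,10]. In an eigenbasis of $H$, with Gibbs weights $p_i$, let $\omega_{ij}=E_i-E_j$ and $\nu_{ij}=(p_j-p_i)/\omega_{ij}\ge0$. For equal energies, $\nu_{ij}=\beta p_i$. Then $\chi(k)=\sum\nu_{ij}|(O_k)_{ij}|^2$, and the left side of (9) is $\sum\nu_{ij}\omega_{ij}^2|(B_k)_{ij}|^2$. Furthermore,

$$\frac{p_i+p_j}2=\nu_{ij}\frac{\omega_{ij}}2\coth\frac{\beta\omega_{ij}}2\ \ge\ T\nu_{ij}.$$

The Schwarz inequality and $z^2\coth^2z\le1+z^2$ therefore give

$$|\langle B_k^\dagger\circ O_k\rangle|^2\le\chi(k)\Big[\tfrac14\langle[B_k^\dagger,[H,B_k]]\rangle+T\langle B_k^\dagger\circ B_k\rangle\Big]. \tag{18}$$

Insert (9) and (13), and sum over $k\neq0$. The first term involves the average of $E(k)^{-1/2}$, which is bounded for $d\ge2$.

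For the thermal term we use the Schwarz inequality in $k$, together with $\langle B_x^2\rangle\le(S+\frac12)^2$. This involves the average of $E(k)^{-1}$, which is bounded for $d\ge3$. For $d=2$, the thermal term disappears as $T\to0$ at fixed $L$. Thus

$$|\mathcal D(B,O)|\le Cp\mu\big(1+S\sqrt{T/\rho}\big)=Cp\mu S\eta. \tag{19}$$

At strong coupling $|\mathcal D(s^3,O)|\le Cp\le2Cp\mu$, so (19) holds with $S^3$ in place of $B$ in both regimes.

Next, put $\phi_x=S_x^3-(-1)^x\bar S^3$. This is a function of the $S_y^3$, bounded by $2S$. By (12) and (8),

$$|\mathcal D(S^3,O-s^3)|=\frac1N\Big|\Big\langle\Sigma\Big[\sum_x\phi_xq_x\Big]\Big\rangle+\sum_x\langle\phi_x\circ R_x\rangle\Big|\le Cp2^{-p}\mu S.$$

We now choose $p=\lceil\log_2(1/\eta)\rceil$, and write $\delta=\eta\ln(1/\eta)$. Then $|\mathcal D(S^3,s^3)|\le C\mu S\delta$. By rotational invariance,

$$|\langle H-H_{MF}\rangle|\le CNm\mu\delta,\qquad H_{MF}=H_0+JN\,\bar{\mathbf S}\cdot\bar{\mathbf s}. \tag{20}$$

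### Comparison with the Néel state

We use the coherent state formulas [17]

$$1=\int|\Omega\rangle\langle\Omega|\,d\Omega,\qquad\mathbf S=(S+1)\int\Omega\,|\Omega\rangle\langle\Omega|\,d\Omega.$$

They express $H_{MF}$ as an integral of product projectors times free electron hamiltonians, in the staggered field $\mathbf b=J(S+1)\bar\Omega$. Each of these hamiltonians is at least $Ne(|\mathbf b|)$.

The Gibbs expectations of the projectors define a probability measure on the $\Omega_x$. Under it, the mean of $|\mathbf b|^2$ is

$$b_1^2=J^2\big[M^2+(S+1)/N\big].$$

Since (4) is convex in $b^2$, we get $\langle H_{MF}\rangle\ge Ne(b_1)$.

For an upper bound, put each localized spin in the uniform mixture of the $\lceil\eta(2S+1)\rceil$ states with the largest values of $(-1)^xS_x^3$. Its mean is $S'\ge S(1-2\eta)$. Put the electrons in the ground state for the resulting staggered field, of strength $b_2=|J|S'\le m$. Then (5) gives

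$$\langle H\rangle\le Ne(b_2)+NT\ln(4/\eta).$$

As $T\le\eta^2m\mu$, comparison with (20) yields $e(b_1)-e(b_2)\le Cm\mu\delta$.

If $b_1<b_2$, then (4) also gives $e(b_1)-e(b_2)\ge(b_2^2-b_1^2)/CD$. In all cases, therefore, $b_1^2\ge b_2^2-Cm^2\delta$. Dividing by $J^2$ proves (3).

### Higher temperatures

Let $H_{\rm ref}$ be $H_0$ at weak coupling, and $\sum h_x$ at strong coupling. In its Gibbs state, $H-H_{\rm ref}$ has mean zero, and the $S_x^3$ are independent and uniformly distributed.

By the Peierls–Bogoliubov inequality, the partition function of $H$ is at least that of $H_{\rm ref}$. So the entropy $I$ of the true state relative to the reference state is at most $\beta|\langle H-H_{\rm ref}\rangle|$. For $T\ge\rho$, (7) gives $I\le CN\sqrt{\rho/T}$.

Hoeffding's lemma and a Gaussian integration give $\langle\exp[N(\bar S^3)^2/4S^2]\rangle_{\rm ref}\le\sqrt2$. The variational characterization of relative entropy then implies

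$$\frac N{4S^2}\langle(\bar S^3)^2\rangle\le I+\ln\sqrt2.$$

Since $M^2=3\langle(\bar S^3)^2\rangle$, this proves (ii). ∎

### The necklace on the square lattice

The same ideas apply to the model of [4],

$$H_{KN}=J\sum_x\mathbf S_x\cdot\boldsymbol\tau_x+W\sum_{\langle xy\rangle}(\tau_x^1\tau_y^1+\tau_x^2\tau_y^2),\qquad W>0,$$

with spin-1/2 operators $\boldsymbol\tau_x$. We show that for $d=2$, $T=0$, and all $J\ne0$, one has $\liminf_{L\to\infty}M\ge S/C-C$.

Rotate both spins on the odd sites by $\pi$ about axis 3, and take components 1 and 2 to be real matrices. The Kondo term is then a real one-site term. Gaussian domination [9] therefore bounds the susceptibility of $\tau^1_k$ by $1/(2WE(k))$.

Take $B=S^1$ if $m\le W$, and $B=S^1+\tau^1$ otherwise. Its double commutator is at most $CW$, and (18) gives $|\mathcal D(S^1,\tau^1)|\le C$.

For the pure $x$–$y$ model, the ground state $\Phi$ satisfies $m_0:=\liminf\|\bar\tau^1\Phi\|>0$ [18]. The vector $(\Phi+\bar\tau^1\Phi/\|\bar\tau^1\Phi\|)/\sqrt2$ has excess energy $O(W/N)$ and staggered moment $\|\bar\tau^1\Phi\|$ [19]. Combining it with Néel-polarized localized spins as a trial state, we get

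$$|\langle\mathbf S_x\cdot\boldsymbol\tau_x\rangle|\ge m_0S-o(1).$$

If $J>0$, rotate also every $\mathbf S_x$ by $\pi$ about axis 3. In the standard basis diagonalizing component 1, with component 2 real and nonnegative, $e^{-\beta H_{KN}}$ now has nonnegative entries. The entries of $S^3\tau^3$ are bounded in modulus by those of $S^2\tau^2$. Hence

$$|\langle S^3\tau^3\rangle|\le\langle S^2\tau^2\rangle=\langle S^1\tau^1\rangle,$$

so component 1 carries at least a third of the Kondo energy. In the original frame, it follows that $|\langle\bar S^1\bar\tau^1\rangle|\ge m_0S/3-C-o(1)$. Since $\|\bar\tau^1\|\le1/2$, the claim follows.

## 3. Discussion and Summary

We have proved that the half-filled $\pi$-flux Kondo lattice is antiferromagnetic for every nonzero coupling, of either sign, once $S$ exceeds a value depending only on $d\ge2$. Kondo compensation and zero-point motion together remove at most $C\ln S$ from the moment. This should be compared with the loss of at most $1/2$ in the mean-field necklace [4].

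No expansion in $J/t$ or $t/J$ was made. The uniformity comes from a cancellation in (18): the stiffness scale $\rho$ appears in the numerator of (9) and in the denominator of (13).

For $d\ge3$, the two parts of the theorem identify $\rho$ as the temperature scale of the order. It rises as $J^2S^2/t$ in the RKKY regime, peaks at $|J|S=2t$, and falls as $t^2/|J|S$. The last behaviour agrees with the $1/J$ decrease which Fazekas and Kee anticipated for the lattice model.

The result has three limitations. We have not computed the constants, so the theorem does not decide any particular small spin, such as $S=1$. The flux is needed in (15), and the flux-free cubic lattice is not covered. Finally, part (ii) shows that the moment becomes small for $T\gg\rho$, but does not locate the temperature at which it vanishes.
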